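\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Why Do Simple Folds Suffice in One Dimension?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arkin, Bender, Demaine, Demaine, Mitchell, Sethia, and Skiena proved that every
flat-foldable 1D mountain-valley pattern can be folded by crimps and end folds,
and hence by one-layer simple folds. We give a simpler proof. Draw one flat
folding as a simple curve, and never change it. Its narrowest piece always gives
a crimp or an end fold, because three disjoint paths across a strip have a middle
one. We also derive the linear-time algorithms for folding segments and
rectangular maps.
\end{abstract}

\section{Introduction}

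\begin{quote}
\begin{quote}
Simplify, simplify. \hfill --- H. D. Thoreau, \emph{Walden}
\end{quote}
\end{quote}

Mark some points of a paper segment as mountains and others as valleys. A flat
folding of this pattern may be intricate, with spirals and zigzags tucked inside
one another. The main structural theorem of Arkin et al.\
\cite[Theorem 3.5 and Corollary 3.6]{map} says that tucking is never needed. If
any flat folding exists, then some flat folding can be reached by two local moves:
the \emph{end fold}, which turns over a short end, and the \emph{crimp}, which
makes a short zigzag. This paper gives a short proof of that theorem.

\paragraph{Motivation.}
The theorem underlies the linear-time algorithm of \cite{map} for folding a map by
simple folds, whereas flat foldability of general crease patterns is NP-hard
\cite{BH}. The obstacle to a proof by induction is that, in the given folding, a
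zigzag may have other layers tucked into it, so it cannot just be pressed shut.
We observe that there is no need to press it shut. All that matters later is that
the zigzag stays within the horizontal span of the facet that replaces it.

\paragraph{Related Work.}
We know of two earlier proofs. The original one \cite{map}, also presented in
\cite{GFA}, has four lemmas. It classifies spirals to establish a ``mingling''
property, from which it finds a move. Mingling does not survive a crimp, so the
proof then rearranges the layers to obtain a flat folding of the smaller pattern.
Akitaya et al.\ \cite[Theorem 2.1]{mixed} avoid this rearrangement. They use the
turning number of a closed curve to show that mountains and valleys are nearly
balanced on every ``suspicious'' interval. Three lemmas then show that this
condition supplies a move and survives both moves; the lemma for crimps examines
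each way a crimp can lie relative to such an interval.

Several of our ingredients are familiar. Crimping a shortest facet is the usual
strategy for a single vertex \cite{BH,Hull}, and is used in \cite{mixed}.
Lemma~\ref{three} is the classical big-little-big lemma (a short facet between two
longer ones has a mountain and a valley), with paths in place of facets. Viewing a
flat folding as a nearby embedding is standard \cite{Abel,Eppstein}. Cancelling a
maximum against an adjacent minimum within the span of their neighbors is also how
one computes the persistence of a function on a line \cite{Glisse}. Our
contribution is to read the entire sequence of moves from one fixed curve.

\paragraph{Summary of Our Results.}
The theorems below are known; Table~\ref{compare} shows what changes in the proof.

\begin{enumerate}
\item[(1)] We prove the main theorem (Theorem~\ref{main} and
Corollary~\ref{equiv}) for arbitrary lengths, ties included, from one short lemma.
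The proof moves no layers, counts no creases, and examines no runs of equal
lengths or equal directions.
\item[(2)] We recover the $O(n)$ algorithm in 1D. This takes a short exchange
argument on words, to show that the moves may be made in any order.
\item[(3)] For completeness we derive the linear-time algorithms for maps. This
part follows the plans of \cite{map,infinite}, and (1) and (2) do not depend on it.
\end{enumerate}

The NP-hardness results of \cite{map} are a separate matter and are not treated
here; see \cite{hard,mixed}.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\bf Proof & \bf Invariant & \bf Finding a move & \bf Surviving a crimp\\ \hline
\cite{map} & flat foldability & spirals, mingling, & rearranging layers\\
 & & scan of runs & \\ \hline
\cite{mixed} & balance on all & turning number, & case analysis\\
 & suspicious intervals & run of shortest facets & over intervals\\ \hline
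Here & each piece of a fixed & narrowest strip, & union of three strips\\
 & curve stays in its strip & three crossings & \\ \hline
\end{tabular}
\caption{Three proofs that crimps and end folds suffice.}
\label{compare}
\end{table}

\section{Definitions}

A 1D \emph{mountain-valley pattern} is a word
$\ell_0\,d_1\,\ell_1\cdots d_n\,\ell_n$. It describes a segment with
\emph{vertices} $c_0,\dots,c_{n+1}$, of which $c_0$ and $c_{n+1}$ are \emph{ends}
and the others are \emph{creases}. \emph{Facet} $i$ joins $c_i$ to $c_{i+1}$ and
has length $\ell_i>0$. Crease $c_i$ has \emph{direction} $d_i\in\{M,V\}$, and
$\bar d$ denotes the direction opposite to $d$.

In a \emph{flat folding}, $c_i$ lands at the point $x_i$ given by $x_0=0$ and
$x_{i+1}=x_i+(-1)^i\ell_i$, with the even facets top side up. A partial order
tells which of any two overlapping facets is higher. Extend it to a total order,
so that the facets have distinct integer heights, and say that $c_i$ \emph{rises}
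if facet $i$ is higher than facet $i-1$. The folding obeys the directions and does
not cross itself:
\begin{enumerate}
\item[(F1)] A crease of odd index rises precisely if it is a valley, and a crease
of even index precisely if it is a mountain.
\item[(F2)] A facet that is sandwiched between the two facets of a crease, and
reaches that crease from inside, stops there: either at an end, or at a crease
whose other facet is sandwiched too.
\end{enumerate}

The \emph{drawing} of a flat folding is its usual picture, a path $\Gamma$ with a
horizontal edge for each facet, at that facet's height, and a vertical edge for
each crease. To separate edges that touch, trim both ends by $\varepsilon$, and
pull each vertical edge back toward its facets by $\varepsilon/g$, where $g$ is
its length. For small $\varepsilon>0$ the path is simple. Indeed, a
self-intersection would put a point of a horizontal edge in the interior of a
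vertical one, but by (F2) any facet that reached there has been pulled back
farther. We take $\varepsilon$ so small that every strict inequality among the
differences $x_j-x_i$ also holds for the corresponding differences in $\Gamma$.

A \emph{simple fold} takes one flat state to another by rotating part of the paper
rigidly through $180^\circ$ about a point (in 2D, a line), without tearing or
self-crossing. It bends the paper only at creases not yet folded, in their
assigned directions. Of the layers passing across the axis, a \emph{one-layer}
fold bends just the outermost on one side, a \emph{some-layers} fold bends any
number of outermost ones, and an \emph{all-layers} fold bends them all.

\begin{description}
\item[Problem:] \textbf{Simple Folding}\\
Decide whether simple folds of a given type can fold every crease of a given
pattern, and find the folds when they exist.
\end{description}

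Our running times assume unit-cost addition, subtraction, and comparison of
lengths.

\section{1D: One-Layer and Some-Layers}

The two \emph{moves} of \cite{map} rewrite the word as follows:
\[
\begin{array}{lrcll}
\text{\emph{end fold}:} & \ell\ d\ b &\to& b &
 \text{at the start of the word (or mirrored at its end), if }\ell\le b;\\[2pt]
\text{\emph{crimp}:} & a\ d\ \ell\ \bar d\ b &\to& (a-\ell+b) &
 \text{anywhere, if }\ell\le a\text{ and }\ell\le b.
\end{array}
\]
In both cases we say that the facet of length $\ell$ is \emph{removed}. A pattern
is \emph{reducible} if some sequence of moves eliminates all its creases.

A \emph{crossing} of a closed vertical strip is a simple polygonal path in the
strip with one endpoint on each side. Disjoint crossings have their endpoints in
the same vertical order on both sides. This is the Jordan curve theorem: if two
of them are prolonged outward by horizontal rays, each stays on one side of the
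other.

\begin{lemma}\label{three}
Suppose a simple path consists of three crossings $A,B,C$ of a strip, with a
vertical edge $e$ leading from $A$ to $B$ and a vertical edge $e'$ leading from
$B$ to $C$. Then $e$ and $e'$ both go up or both go down.
\end{lemma}

\begin{proof}
See Figure~\ref{zig}. The middle crossing of the three is not $C$, for then $C$
would end on $e$. It is not $A$, for then $A$ would start on $e'$. So it is $B$.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1.5pt,y=1.2pt]
\fill[gray!12] (30,2) rectangle (130,78);
\draw[dashed] (30,2)--(30,78) (130,2)--(130,78);
\draw[gray] (5,10)--(30,10) (130,66)--(160,66);
\draw[very thick] (30,10)--(90,10)--(90,17)--(65,17)--(65,24)--(130,24)
 --(130,38)--(55,38)--(55,45)--(80,45)--(80,52)--(30,52)--(30,66)--(130,66);
\node[above] at (45,10) {$A$};
\node[above] at (105,38) {$B$};
\node[above] at (80,66) {$C$};
\node[right] at (130,31) {$e$};
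\node[left] at (30,59) {$e'$};
\end{tikzpicture}
\caption{The narrowest strip is crossed by its own piece $B$ and by both
neighboring pieces. The small zigzags are earlier crimps, left as they were
drawn.}
\label{zig}
\end{figure}

\begin{theorem}\label{main}
Every flat-foldable 1D mountain-valley pattern is reducible by crimps and end
folds.
\end{theorem}

\begin{proof}
Fix the drawing $\Gamma$ of a flat folding. A move discards either an outermost
vertex or two consecutive creases. So at every stage, consecutive remaining
vertices $c_i,c_j$ have indices of opposite parity, and the current facet between
them has length $\ell_i-\ell_{i+1}+\dots+\ell_{j-1}=(-1)^i(x_j-x_i)$. The
\emph{piece} of this facet is the part of $\Gamma$ from $c_i$ to $c_j$, without
their vertical edges. Thus the pieces lead alternately right and left. The
\emph{strip} of a piece is bounded by the vertical lines through its endpoints. We
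maintain the invariant that \emph{each piece lies in its strip}, which is trivial
at the start.

While a crease remains, let $B$ be a piece whose strip is narrowest. By the choice
of $\varepsilon$, its facet is a shortest one. If $B$ is first or last, make an
end fold and discard $B$.

Otherwise, the strips of both neighboring pieces contain the strip of $B$, because
they lead the opposite way and are at least as wide. Follow each neighbor away
from $B$ until it first reaches the far side of the strip of $B$. By the invariant
this gives two crossings $A$ and $C$. By Lemma~\ref{three}, the two creases
bounding $B$ both rise or both fall. Their indices have opposite parity, so by
(F1) one is a mountain and the other a valley. Crimp them. The three pieces become
one, whose strip is the union of their three strips, so the invariant persists.
\end{proof}

As noted in \cite{map}, the moves can be carried out on the paper itself.

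\begin{corollary}\label{equiv}
For a 1D mountain-valley pattern, flat foldability, reducibility, foldability by
one-layer simple folds, and foldability by some-layers simple folds are all
equivalent.
\end{corollary}

\begin{proof}
One-layer folds are some-layers folds, and these produce flat foldings. By
Theorem~\ref{main} it remains to realize each move by one-layer folds. Suppose that
each facet of the current word stands for a stretch of paper lying over that
facet. The paper before a remaining crease is then wholly to its left, and the
paper after it wholly to its right, so this crease can be folded alone in either
direction. That performs an end fold, or the first half of a crimp. If the crimp
begins with a valley, say, the right part now lies upside down on top of the left
part. Its mountain therefore folds upward, through empty space. After either move,
the conditions on the lengths ensure that each stretch lies over its facet in the
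new word.
\end{proof}

An algorithm has no drawing to consult, so we check that any available move is
safe. The argument is the usual diamond induction \cite{Newman}.

\begin{lemma}\label{safe}
Every move takes a reducible pattern to a reducible pattern.
\end{lemma}

\begin{proof}
Use induction on $n$. Let a full reduction begin by removing facet $f$, giving
$Q$, and let the removal of another facet $f'$ give $R$. By induction all patterns
reachable from $Q$ are reducible, so it suffices to reach one of them from $R$.

If $f$ and $f'$ are not adjacent, the moves commute, since
$a-\ell+b\ge\max(a,b)$ in a crimp. If they are adjacent, they have the same length
$\ell$. Two crimps then both turn $a\,d\,\ell\,\bar d\,\ell\,d\,b$ into $a\,d\,b$.
Two end folds both turn $\ell\,d\,\ell$ into $\ell$. For an end fold and a crimp,
the word begins, up to symmetry, with $\ell\,d\,\ell\,\bar d\,b$ where $\ell\le b$.
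The crimp turns this into $b$, and so does the end fold followed by a second one.
\end{proof}

\begin{theorem}\label{linear}
In 1D, one-layer and some-layers Simple Folding take $O(n)$ worst-case time.
\end{theorem}

\begin{proof}
Keep the word in a doubly linked list, and put all facets in a queue. Repeatedly
take a facet from the queue. If it is still present and can be removed, make the
move, and enqueue the resulting facet and its neighbors. There are at most $n$
moves, so the queue empties in $O(n)$ time, and then no move is available. By
Corollary~\ref{equiv} and Lemma~\ref{safe}, the pattern is foldable precisely if
no crease is left.
\end{proof}

\section{1D: All-Layers Simple Folds}

In the all-layers model, layers that meet stay together. So the first fold must be
\emph{allowable} \cite{map}: in the interior of the overlap of its two sides,
every crease must meet a crease of the opposite direction. For a fold at $c_k$
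whose left side is no longer than its right, this means that
\begin{equation}\label{allow}
2k-1\le n,\qquad \ell_0\le\ell_{2k-1},\qquad
d_1\ell_1\cdots d_{k-1}\ell_{k-1}
=\bar d_{2k-1}\ell_{2k-2}\cdots\bar d_{k+1}\ell_k .
\end{equation}
After an allowable fold, the paper behaves as its longer side alone. A subsegment
of a foldable pattern is foldable, by making the same folds and skipping those
that miss it. Hence any allowable fold is safe.

The next bound is due to Akitaya et al.\ \cite{infinite}. We use their search from
both ends, together with the textbook Z-algorithm \cite[Chapter 1]{Gusfield}.
Given words $U$ and $W$, this algorithm finds the longest prefix of $U$ starting
at each position of $W$, in $O(|U|+|W|)$ total time, using only equality tests on
symbols.

\begin{theorem}\label{all}
In 1D, all-layers Simple Folding takes $O(n)$ worst-case time.
\end{theorem}

\begin{proof}
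One call with $U=d_1\ell_1\cdots\ell_{m-1}d_m$ and
$W=\bar d_m\ell_{m-1}\cdots\ell_1\bar d_1$ tests (\ref{allow}) for all $k$ with
$2k-1\le m$. Make this test from both ends for $m=1,2,4,\dots$, ending with $m=n$.
If no fold is found, reject. Otherwise stop at the first success, discard the
shorter side, and start again. The fold found has $2k-1>m/2$, so the $O(m)$ time
spent can be charged to the $k$ creases eliminated.
\end{proof}

\section{Orthogonal Simple Folds in 2D}

A \emph{map} is a rectangle divided by full-length \emph{lines} into $n_1$ rows
and $n_2$ columns, with a direction on each crease (interior grid edge). Let
$n=n_1n_2$. We follow the reduction to 1D in \cite[Section 5]{map}, spelling out
why a folded stack can be treated as one sheet.

In any flat state, the reflections in the folded creases around an interior point
compose to the identity. If all creases are horizontal or vertical, each folded
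crease must therefore continue straight through the point. So maps are the only
orthogonal patterns on a rectangle that can fold flat. For the same reason, every
simple fold folds whole parallel lines, and moves whole rows or whole columns.

Where two lines cross, the one folded first keeps its direction. The other changes
direction, since its two creases are folded together in layers facing opposite
ways. In particular, one-layer folds can fold only 1D maps. Call a line
\emph{uniform} if its direction never changes. In any simple folding, a line is
uniform precisely if it is folded before all lines perpendicular to it.

Suppose a set $\mathcal H$ of parallel lines of a map $P$ has been folded. The
remaining creases \emph{match} if every layer passing across such a crease has a
crease there too, with the same direction as seen from above. The stack, regarded
as one sheet, is then a smaller map $P/\mathcal H$. Neither notion depends on the
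order in which $\mathcal H$ was folded.

\begin{lemma}\label{round}
Let $P$ be a map with at least one line, and let $\mathcal H$ be its set of
uniform lines. In the some-layers or all-layers model, $P$ is foldable precisely
if \textup{(1)} the lines of $\mathcal H$ are parallel and there is at least one,
\textup{(2)} $\mathcal H$ is foldable as a 1D pattern, \textup{(3)} the remaining
creases then match, and \textup{(4)} $P/\mathcal H$ is foldable.
\end{lemma}

\begin{proof}
If the conditions hold, fold $\mathcal H$ and then $P/\mathcal H$. Conversely,
take a simple folding that begins, say, with a horizontal line. We may assume
that there are vertical lines; let $v$ be the first one folded. The lines folded
before $v$ are exactly those of $\mathcal H$, which gives (1) and (2).

Call two points of the paper, not on lines, \emph{twins} if they coincide once
$\mathcal H$ is folded. We claim that no later fold moves one twin without the
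other. Twins share a column, so the first fold to separate twins $u,w$ would be
horizontal. It moves whole rows, so we may take $u,w$ off its axis and in a column
next to $v$. Let $u',w'$ be their mirror images across $v$, taking $u,w$ close
enough to $v$ that these lie in the adjacent column. Folding $v$ stacked these
four points with one of the pairs $\{u,u'\}$, $\{w,w'\}$ between the points of the
other, and they have stayed together since. The fold in question lifts one pair
and leaves the other, so it passes paper through paper. This proves the claim.

Thus each later fold treats all layers of the stack at a point alike. Every
remaining crease is folded together with all layers passing across it, giving (3),
and these folds form a folding of $P/\mathcal H$, giving (4).
\end{proof}

\begin{theorem}
For maps, Simple Folding takes $O(n)$ worst-case time in each of the three models.
\end{theorem}

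\begin{proof}
The one-layer case is Theorem~\ref{linear}. Otherwise apply Lemma~\ref{round} in
rounds. Store the map as a linked grid, with the numbers of mountains and valleys
on each line. By Theorems~\ref{linear} and~\ref{all}, a round finds $\mathcal H$
and tests (1) and (2) in $O(n_1+n_2)$ time. The surviving lines parallel to
$\mathcal H$ are still not uniform, so horizontal and vertical rounds alternate.
Each round eliminates a line, so there are at most $2\min(n_1,n_2)$ rounds, and
these tests cost $O(n)$ in total.

To test (3) and build $P/\mathcal H$, reduce $\mathcal H$ by crimps and end folds,
which is possible in either model by Theorem~\ref{main}. Each move lays one or two
bands of the map on another band. Compare their creases, delete the duplicate
bands and the folded lines, and update the counts. This takes time proportional to
the number of creases deleted, hence $O(n)$ in total.
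\end{proof}

\section{Conclusion}

The drawing of any flat folding of a segment dictates a complete sequence of
crimps and end folds: always take the narrowest strip. Because the drawing is
never altered, layers tucked inside a crimp play no role. The longer proof in
\cite{mixed} does yield something that ours does not, namely a counting criterion,
which its authors use to complete partial mountain-valley assignments. It would be
interesting to know whether a fixed drawing can simplify that result too.

\end{document}
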